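\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\ind}{ind}
\newcommand{\Pp}{\mathcal{P}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a bound on the inducibility of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hefetz and Tyomkyn proved that the inducibility of the $k$-cycle is at most $(128e/81) \cdot k!/k^k$ for every $k \geq 6$. We give a one-page proof of their theorem, with $e$ in place of $128e/81$ and for every $k \geq 5$. It shows that each vertex of an $n$-vertex graph lies in at most $((n-1)/(k-1))^{k-1}$ induced $k$-cycles, a bound which is attained whenever $k-1$ divides $n-1$. The only tools are double counting and the inequality of arithmetic and geometric means.
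\end{abstract}

\maketitle

\section{Introduction}

How many induced copies of a fixed graph $H$ can a large graph contain? The systematic study of this question goes back to Pippenger and Golumbic~\cite{PG}. Write $D_H(G)$ for the number of vertex sets of $G$ which induce a copy of $H$, and $I_H(n)$ for the largest value of $D_H(G)$ over graphs $G$ with $n$ vertices. The ratio $I_H(n)/\binom{n}{|H|}$ is non-increasing in $n$, and its limit $\ind(H)$ is called the \emph{inducibility} of $H$.

If $H$ has $k$ vertices, then its balanced blow-ups show that $\ind(H) \geq k!/k^k$, and repeating the construction inside each part raises this to $k!/(k^k-k)$. For cycles, nothing better is expected to be possible.

\begin{conj}[\cite{PG}] \label{conj:exact}
If $k \geq 5$, then $\ind(C_k) = k!/(k^k-k)$.
\end{conj}

Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} confirmed the case $k=5$ using flag algebras, and two recent preprints~\cite{LongC, LongPC} announce proofs for all sufficiently large $k$. The bounds known to hold for every $k \geq 6$ have the form $\ind(C_k) \leq \alpha \cdot k!/k^k$. Pippenger and Golumbic obtained $\alpha = 2e$. The first improvement, to $\alpha = 128e/81$, is the main theorem of Hefetz and Tyomkyn~\cite{HT}, whose proof combines Zykov symmetrisation, edge switchings and a chain of constrained optimisation problems. Kr\'al', Norin and Volec~\cite{KNV} then reached $\alpha = 2$ by a much shorter argument, which is the simplest published proof of the Hefetz--Tyomkyn bound that we know of. They assign weights to ordered cycles, average these weights over the $k$ rotations of a cycle, and finish with a case analysis of the ways in which a vertex can be attached to the cycle. They also report that Pfender and Phillips had obtained $\alpha = e$.

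The purpose of this note is to give a still simpler proof of the theorem of Hefetz and Tyomkyn, in the following stronger form.

\begin{theorem} \label{thm:main}
Let $k \geq 5$. Then $I_{C_k}(n) \leq e \cdot (n/k)^k$ for every $n$, and consequently
$$
\ind(C_k) \leq e \cdot \frac{k!}{k^k} < \frac{128e}{81} \cdot \frac{k!}{k^k}.
$$
\end{theorem}

The proof treats one arbitrary vertex of an arbitrary graph, and needs no weights, no averaging over rotations and no case analysis. Like Pippenger and Golumbic, we bound the number of induced $k$-cycles through a vertex $v$ of degree $d$ by counting induced paths. They begin by choosing the two neighbours of $v$ on the cycle, at a cost of $d^2/2$. We fix the rest of the cycle first. The two neighbours must then come from two \emph{disjoint} subsets of the neighbourhood of $v$, and this allows us to replace $d^2/2$ by $d^2/4$.

Our contribution is the argument and not the constant, which is weaker than that of~\cite{KNV} and equal to that of Pfender and Phillips. We have seen neither the proof of Pfender and Phillips nor the proofs in~\cite{LongC, LongPC}, and so cannot rule out an overlap with them.

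\medskip

Section~\ref{sec:prelim} fixes the notation and proves the required bound on induced paths. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries} \label{sec:prelim}

Throughout, $G = (V,E)$ is a finite simple graph and $N(v)$ is the set of neighbours of a vertex $v$. We write $D_k(G)$ for $D_{C_k}(G)$, and $D_k(G,v)$ for the number of induced $k$-cycles of $G$ which contain $v$. An \emph{induced path} is a sequence of distinct vertices in which two vertices are adjacent if and only if they are consecutive. In particular, a path on at least two vertices and its reverse are counted as different paths. The inequality of arithmetic and geometric means is referred to as AM--GM.

When an induced path is built one vertex at a time, the candidates for one position are unavailable for all later positions. This leads to the following lemma, which is a special case of the counting principle of Pippenger and Golumbic (see also~\cite[Section~2]{HT}). We include its proof.

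\begin{lemma}[\cite{PG}] \label{lem:paths}
Let $t \geq 1$, let $W \subseteq V$ and let $u \in V \setminus W$. There are at most $(|W|/t)^t$ induced paths $(u, x_1, \ldots, x_t)$ with $x_1, \ldots, x_t \in W$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t = 1$ being trivial. Let $t \geq 2$ and let $s = |N(u) \cap W|$. There are $s$ choices for $x_1$, and $(x_1, \ldots, x_t)$ is an induced path with $x_2, \ldots, x_t \in W \setminus N(u)$. By the induction hypothesis and AM--GM, the number of paths is at most
\[
s \left(\frac{|W|-s}{t-1}\right)^{t-1} \leq \left(\frac{|W|}{t}\right)^t. \qedhere
\]
\end{proof}

\section{Proof of the main result} \label{sec:main}

Theorem~\ref{thm:main} rests on the following bound for a single vertex.

\begin{lemma} \label{lem:vertex}
If $k \geq 5$ and $G$ has $n$ vertices, then every $v \in V$ satisfies
$$
D_k(G,v) \leq \left(\frac{n-1}{k-1}\right)^{k-1}.
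$$
\end{lemma}

\noindent
We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every graph $G$ on $n$ vertices, Lemma~\ref{lem:vertex} gives
$$
D_k(G) = \frac{1}{k} \sum_{v \in V} D_k(G,v) \leq \frac{n}{k} \left(\frac{n}{k-1}\right)^{k-1} = \left(1 + \frac{1}{k-1}\right)^{k-1} \left(\frac{n}{k}\right)^k \leq e \left(\frac{n}{k}\right)^k.
$$
Dividing by $\binom{n}{k}$ and letting $n$ tend to infinity, we obtain $\ind(C_k) \leq e \cdot k!/k^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Let $d = |N(v)|$ and $W = V \setminus (N(v) \cup \{v\})$, so that $d + |W| = n-1$. Let $\Pp$ be the set of induced paths on $k-3$ vertices which lie inside $W$. For $P \in \Pp$, let $a(P)$ be the number of vertices in $N(v)$ whose only neighbour on $P$ is its first vertex, and let $b(P)$ be the number of those whose only neighbour on $P$ is its last vertex. Since $k - 3 \geq 2$, no vertex is counted by both. Hence $a(P) + b(P) \leq d$, and so
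\begin{equation} \label{eq:ab}
a(P)\, b(P) \leq \frac{(a(P)+b(P))^2}{4} \leq \frac{d}{4} \big(a(P)+b(P)\big).
\end{equation}

Reversing paths is a bijection of $\Pp$ which interchanges $a$ and $b$, so these two functions have the same sum. The sum of $a$ counts the induced paths $(u, x_1, \ldots, x_{k-3})$ with $u \in N(v)$ and $x_1, \ldots, x_{k-3} \in W$. Applying Lemma~\ref{lem:paths} to each of the $d$ choices of $u$, we get
\begin{equation} \label{eq:sum}
\sum_{P \in \Pp} b(P) = \sum_{P \in \Pp} a(P) \leq d \left(\frac{|W|}{k-3}\right)^{k-3}.
\end{equation}

An induced $k$-cycle through $v$, traversed from $v$ in either of its two directions, reads $v, u, P, w$, where $P \in \Pp$, the vertex $u$ is counted by $a(P)$ and the vertex $w$ is counted by $b(P)$. Together with~\eqref{eq:ab} and~\eqref{eq:sum}, this yields
$$
D_k(G,v) \leq \frac{1}{2} \sum_{P \in \Pp} a(P)\, b(P) \leq \frac{d}{8} \sum_{P \in \Pp} \big(a(P) + b(P)\big) \leq \left(\frac{d}{2}\right)^2 \left(\frac{|W|}{k-3}\right)^{k-3}.
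$$
The last expression is a product of $k-1$ non-negative numbers with sum $d + |W| = n-1$. By AM--GM, it is at most $((n-1)/(k-1))^{k-1}$.
\end{proof}

Lemma~\ref{lem:vertex} is sharp whenever $n - 1 = s(k-1)$ for a positive integer $s$. To see this, keep one vertex $v$ of $C_k$ and blow up each of the other $k-1$ vertices to an independent set of size $s$. Choosing one vertex from each of these sets gives $s^{k-1}$ induced $k$-cycles through $v$.

\end{document}
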